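# Global stochastic flows without Lipschitz bounds: the exact modulus of continuity and sharp growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Itô equations with locally Lipschitz coefficients, drift of linear growth, and diffusion coefficient with a given concave modulus of continuity $\omega$. We prove that all of them generate global flows of homeomorphisms if $\int_0^1\omega(r)^{4/3}r^{-5/3}\,dr<\infty$. In dimension at least four this condition is also necessary. In particular, a global Hölder condition of order $\beta$ suffices exactly when $\beta>1/2$. Neither ellipticity nor any bound on the local Lipschitz constants is needed. The result follows from an Osgood-type criterion, whose growth rates we also show to be sharp.

## 1. Introduction

Let $W$ be an $m$-dimensional Brownian motion, and consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t\qquad\text{in }\mathbb R^d. \tag{1}$$
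**Throughout, $b$ and $\sigma$ are locally Lipschitz.** Matrices carry the Hilbert–Schmidt norm. For $x\ne0$ put $\hat x=x/|x|$, $b_{\rm rad}=\langle b,\hat x\rangle$ and $b_{\rm tan}=b-b_{\rm rad}\hat x$.

For globally Lipschitz coefficients, the solutions have a version $\phi_{s,t}(x)$ that is continuous in $(s,t,x)$, satisfies $\phi_{t,u}\circ\phi_{s,t}=\phi_{s,u}$, and consists of homeomorphisms of $\mathbb R^d$ [Ku, Theorem 4.5.1]. We call this a *global flow of homeomorphisms*. In general, truncating the coefficients gives a continuous injective local flow, defined up to explosion times $\zeta(s,x)$. The equation is *complete* if $\zeta(0,x)=\infty$ a.s. for each $x$. It is *strongly complete* if, a.s., $\zeta(s,x)=\infty$ for all $(s,x)$. Li and Scheutzow [LS] showed that strong completeness can fail for smooth bounded coefficients.

### Previous results

*Criteria that bound Lipschitz constants.* Fang, Imkeller and Zhang [FIZ, Theorem A] obtain a global flow of homeomorphisms for
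$$dX=A_0(X)\,dt+\textstyle\sum_{i=1}^m A_i(X)\circ dW^i. \tag{2}$$
They assume that, on balls of radius $R$, $A_0$ and $DA_0$ are $O(\log R)$, while $A_i$, $DA_i$ and $D^2A_i$ are $O(\sqrt{\log R})$. Li [Li] had obtained the same first-derivative rates for smoother coefficients of linear growth.

Scheutzow and Schulze [SS, Proposition 2.3] improved these rates. Under linear growth, they prove strong completeness if $\sigma$ has Lipschitz constant $O(\log R)$ and $b$ has one-sided Lipschitz constant $O(\log^2R)$. For bounded coefficients they allow $O(R)$ and $O(R^2)$. See [CHJ] for Lyapunov criteria and [CL] for elliptic equations with Sobolev coefficients.

*Criteria from rough paths.* These need no bound on $Db$, but they need higher derivatives of $\sigma$. Riedel and Scheutzow [RS] treat bounded $\sigma$ of class $C_b^{3+}$. Li and Ying [LY] treat $\sigma\in C^3$ with growth conditions on $\sigma$, $D\sigma$ and $D^2\sigma$; in the power scale, $\sigma$ must grow more slowly than $R^{1/2}$. Ying [Y] allows faster growth when higher derivatives decay.

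*Additive noise.* Li and Ying allow $|b_{\rm tan}|=O(R^{5/2-\varepsilon})$, improving the quadratic bound of [SS]. Chemnitz, Engel and Scheutzow [CES] study a planar Ornstein–Uhlenbeck process with radius-dependent angular velocity. They prove a sharp criterion in terms of the derivative of that velocity. Their exploding examples have drifts growing faster than $R^5$.

### New results

For a nondecreasing function $\omega\ge0$ and $0<R\le\infty$, put
$$[\omega]_R=\Big(\int_0^R\Big(\frac{\omega(r)}{\sqrt r}\Big)^{4/3}\frac{dr}{r}\Big)^{3/4}.$$

**Theorem 1 (the exact modulus).** *Let $\omega$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$.*

*(a) Suppose $[\omega]_1<\infty$. If $|b(x)|\le C(1+|x|)$ and $|\sigma(x)-\sigma(y)|\le\omega(|x-y|)$ for all $x,y$, then (1) generates a global flow of homeomorphisms.*

*(b) Suppose $[\omega]_1=\infty$ and $d\ge4$. There are bounded smooth $b$ and $\sigma$, with $m=2$ and $|\sigma(x)-\sigma(y)|\le\omega(|x-y|)$, for which (1) is not strongly complete.*

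Thus $r^\beta$ is admissible exactly when $\beta>1/2$. A modulus equal to $\sqrt r\,(\log\frac1r)^{-\gamma}$ near zero is admissible exactly when $\gamma>3/4$.

Part (a) is a case of a general criterion. On the shell $D_R=\{R\le|x|\le2R\}$, define
$$S(R)=\sup_{D_R}|\sigma|,\qquad B(R)=\sup_{D_R}b_{\rm rad}^+,\qquad V(R)=\sup_{D_R}|b_{\rm tan}|.$$
Let $\omega_R$ be the modulus of continuity of $\sigma|_{D_R}$, and set
$$N(R)=\frac{S(R)}{\sqrt R}+[\omega_R]_R,\qquad v(R)=1+B(R)+N(R)^2+N(R)\sqrt{V(R)}.$$

**Theorem 2 (Osgood criterion).** *If*
$$\sum_{k\ge0}\frac{2^k}{v(2^k)}=\infty, \tag{3}$$
*then (1) is strongly complete. If (3) holds with $\sup_{D_R}|b_{\rm rad}|$ in place of $B(R)$, then (1) generates a global flow of homeomorphisms.*

Let $L(R)$ be the Lipschitz constant of $\sigma$ on $D_R$. Since $\omega_R(r)\le\min(2S,Lr)$, we have
$$N^2\le C\,(S^2/R+SL). \tag{4}$$

**Corollary 3.** *Suppose $|b_{\rm rad}|=O(R\log R)$ on $D_R$. Each of the following conditions gives a global flow of homeomorphisms:*

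*(a) $S=O(R)$, $L=O(\log R\,\log\log R)$ and $V=O(R\log R)$;*

*(b) $S=O(1)$, $L=O(R\log R)$ and $V=O(R\log R)$;*

*(c) $\sigma$ is constant and $V=O(R^3\log^2R)$.*

*Moreover, equation (2), with $A_0\in C^1$ and $\sigma=(A_1,\dots,A_m)\in C^2$, generates such a flow whenever*
$$\sup_{|x|\le R}|A_0|+\sup_{|x|\le R}|\sigma|\cdot\sup_{|x|\le R}|D\sigma|=O(R\log R). \tag{5}$$

In [FIZ] the left side of (5) is $O(\log R)$, and bounds on $DA_0$ and $D^2A_i$ are also required. Cases (a) and (b) allow larger Lipschitz constants for $\sigma$ than [SS], and impose no bound on those of $b$. Case (c) raises the exponent $5/2-\varepsilon$ of [LY] to $3$. The rates for $L$ in (a) and (b), and for $V$ in (c), are sharp.

**Theorem 4.** *For each $\varepsilon>0$ there are smooth equations of each of the following types that are complete but not strongly complete:*

*(a) any $d\ge2$, $b=0$, $S=O(R)$ and $L=O(\log R\,(\log\log R)^{1+\varepsilon})$;*

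*(b) any $d\ge2$, $b=0$, $\sigma\sigma^\top=I$ and $L=O(R(\log R)^{1+\varepsilon})$;*

*(c) $d=2$, $\sigma=I$, $b_{\rm rad}=0$ and $V=O(R^3(\log R)^{2+\varepsilon})$.*

Criteria that use information on the derivative of $b$, as in [SS, CES], or ellipticity, as in [CL], cover some equations outside Theorem 2. We do not claim to subsume them.

### Method and credits

The main step, Theorem 5, bounds the martingale part of the solution simultaneously over all drifts of bounded variation. Its proof chains through solutions of the same equation whose drifts are deterministic and belong to finite sets. A feedback rule selects these drifts, so no stability estimate for the equation is needed.

Chaining for stochastic flows is surveyed in [Sch]. The exponent $3/4$ comes from the mechanism behind the Leighton–Shor matching theorem [LSh] and Talagrand's ellipsoid theorem [Ta], which inspired Lemmas 8 and 11. The adaptive partitions in Lemma 9 are in the spirit of [BS]. Summing crossing times is a standard approach to non-explosion; see [LY, Y]. The frozen coordinate in Section 4 comes from [LS]. The two-point selection in Section 5 follows [CSS] and [CES].

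We use *Gaussian concentration* in the following form [LT]. If $G$ is an a.s. finite supremum of countably many centred jointly Gaussian variables with variances at most $a^2$, then $\mathbb Ee^{\lambda(G-\mathbb EG)}\le e^{\lambda^2a^2/2}$ for all real $\lambda$.

## 2. An estimate uniform over all drifts

In this section, constants depend only on $d$. Let $\sigma$ be bounded and globally Lipschitz, with modulus of continuity $\omega$. The size of its Lipschitz constant plays no role.

Write $\|f\|_{BV}$ for $|f(0)|$ plus the total variation of $f$. For an adapted càdlàg process $A$ on $[0,T]$, let $X^A$ be the unique solution of
$$X^A=A+M^A,\qquad M^A_t=\int_0^t\sigma(X^A_s)\,dW_s .$$

**Theorem 5.** *There is $C_0=C_0(d)$ with the following property. Suppose $T,\rho>0$ and*
$$\Delta:=C_0\sqrt T\,\big(\|\sigma\|_\infty+\sqrt\rho\,[\omega]_\infty\big)\le\rho .$$
*Then every countable family $\mathcal A$ of adapted càdlàg processes with $\|A\|_{BV}\le\rho$ satisfies*
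$$\mathbb P\Big(\sup_{A\in\mathcal A}\sup_{t\le T}|M^A_t|\le\Delta\Big)\ge\tfrac12 .$$

The proof uses four lemmas. Define
$$\operatorname{var}_n(f;t)=\sup_{0\le t_0\le\dots\le t_n\le t}\sum_{i=1}^n|f(t_i)-f(t_{i-1})|.$$

**Lemma 6.** *Let $M$ be a continuous local martingale in $\mathbb R^d$, and let $\langle M\rangle$ be the sum of the brackets of its coordinates. For $n\ge1$ and $g,x\ge0$,*
$$\mathbb P\big(\exists t:\ \langle M\rangle_t\le g^2,\ \operatorname{var}_n(M;t)>dg(3\sqrt n+\sqrt{2x})\big)\le de^{-x}.$$

*Proof.* Time-change each coordinate to a scalar Brownian motion $\beta$. By scaling, it suffices to show that $\mathbb P(\operatorname{var}_n(\beta;1)>3\sqrt n+\sqrt{2x})\le e^{-x}$.

Let $0=\theta_0<\theta_1<\cdots$ be the successive times at which $\beta$ has moved by $n^{-1/2}$. Let $\nu$ count those in $(0,1]$. Then $\nu/n\le\sum_i(\beta_{\theta_i\wedge1}-\beta_{\theta_{i-1}\wedge1})^2$, so $\mathbb E\nu\le n$. On $[0,1]$, $\beta$ is within $n^{-1/2}$ of a step function of variation $\nu n^{-1/2}$. Hence $\mathbb E\operatorname{var}_n(\beta;1)\le3\sqrt n$.

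Finally, $\operatorname{var}_n(\beta;1)$ is a supremum of Gaussian variables $\sum_i\pm(\beta_{t_i}-\beta_{t_{i-1}})$ of variance at most one. Apply concentration. ∎

**Lemma 7.** *For every finitely supported nonnegative sequence $(s_k)_{k\ge0}$,*
$$\sum_k2^{k/2}\omega(2^{-k}s_k)\le C[\omega]_\infty\|s\|_{\ell^2}^{1/2}.$$

*Proof.* Assume $s\ne0$. Put $\tilde s_k=\max_js_j2^{-|j-k|/2}$ and $r_k=2^{-k}\tilde s_k$. Then $\|\tilde s\|_{\ell^2}^2\le3\|s\|_{\ell^2}^2$ and $r_{k+1}\le r_k/\sqrt2$. By Hölder's inequality, the sum is at most
$$\sum_k\tilde s_k^{1/2}\frac{\omega(r_k)}{\sqrt{r_k}}\le\|\tilde s\|_{\ell^2}^{1/2}\Big(\sum_k\Big(\frac{\omega(r_k)}{\sqrt{r_k}}\Big)^{4/3}\Big)^{3/4}.$$
The intervals $[r_k,\sqrt2r_k)$ are disjoint, and on the $k$-th one $\omega(r)/\sqrt r\ge2^{-1/4}\omega(r_k)/\sqrt{r_k}$. So the last factor is at most $C[\omega]_\infty$. ∎

The next lemma approximates functions of bounded variation using $O(2^k)$ bits. The errors, multiplied by $2^k$, are square summable, even if the function changes with $k$.

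**Lemma 8.** *There are a constant $C_1$ and finite sets $\mathcal G_k$, $k\ge0$, of continuous functions $[0,1]\to\mathbb R^d$, with $\log|\mathcal G_k|\le C2^k$, such that the following holds. If càdlàg functions $f_{k_0},\dots,f_{k_1}$ satisfy*
$$\|f_{k_1}\|_{BV}+\sum_{k_0\le k<k_1}\|f_k-f_{k+1}\|_{BV}\le2,$$
*then $\sum_{k=k_0}^{k_1}4^k\operatorname{dist}_{L^2}(f_k,\mathcal G_k)^2\le C_1^2$.*

*Proof.* Apply the Jordan decomposition to each coordinate of $f_{k_1}$ and of each $f_k-f_{k+1}$. Taking products and differences of the approximating sets, we may assume that each $f_k$ is a nondecreasing function from $[0,1]$ to $[0,2]$.

*Step 1: a concave functional.* For such a function $f$, let $P_jf$ be its piecewise linear interpolant at mesh $2^{-j}$, and let $\mu_j=(P_jf)'\ge0$. Put
$$\Phi_j(f)=\int_0^1\sqrt{1+\mu_j}\in[1,2],\qquad \eta_j(f)=\Phi_j(f)-\Phi_{j+1}(f).$$
For $|y|\le x$ we have $\sqrt x-\frac12(\sqrt{x+y}+\sqrt{x-y})\ge\frac18y^2x^{-3/2}$. Therefore
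$$\eta_j\ge\tfrac18\int|\mu_{j+1}-\mu_j|^2(1+\mu_j)^{-3/2}.$$
Since $\int(1+\mu_j)\le3$, Hölder's inequality gives $\int|\mu_{j+1}-\mu_j|^{4/5}\le C\eta_j^{2/5}$.

The difference $P_{j+1}f-P_jf$ is a sum of tent functions on the dyadic intervals $I$ of length $2^{-j}$. Their signed heights satisfy $|\alpha_I|=2^{-j-1}|\mu_{j+1}-\mu_j|$ on $I$. Thus
$$\sum_{|I|=2^{-j}}|\alpha_I|^{4/5}\le C2^j\big(2^{-j}\sqrt{\eta_j}\big)^{4/5}. \tag{6}$$

*Step 2: rounding.* Fix $k$. Let $s=s_k(f)\in[2^{-k},2]$ be the least power of two that is at least
$$2^{-k}+\sup_j2^{-|j-k|/10}\sqrt{\eta_j(f)},$$
and put $\epsilon=2^{-k}s$. Monotonicity of $f$ gives $\|f-P_{4k}f\|_{L^2}\le2\cdot4^{-k}\le2\epsilon$.

Round the two end values of $P_0f$ down to multiples of $4^{-k}$. For each $j<4k$, write $i=j-k$ and round the heights $\alpha_I$ of level $j$ towards zero, to multiples of $\delta_j=2^{i/2}\epsilon$. Let $\mathcal G_k$ consist of all functions obtained in this way as $f$ varies. By (6),
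$$\sum_I|\alpha_I/\delta_j|^{4/5}\le C2^{k-i/5+2|i|/25}\le Q_j:=\begin{cases}C2^{k-i/10},&i\ge0,\\ C2^{k+|i|/2},&i<0.\end{cases}$$
The squared $L^2$ rounding error at level $j$ is at most
$$2^{-j}\delta_j^2\sum_I\min(1,|\alpha_I/\delta_j|^2)\le2^{-k}\epsilon^2\min(2^j,Q_j)\le C\epsilon^22^{-|i|/10}.$$
Summing the square roots over $j$ gives $\operatorname{dist}(f,\mathcal G_k)\le C2^{-k}s_k(f)$.

*Step 3: counting.* For any $\theta>0$, the logarithm of the number of $z\in\mathbb Z^{2^j}$ with $\sum_I|z_I|^{4/5}\le Q_j$ is at most
$$\theta Q_j+2^j\log\sum_{n\in\mathbb Z}e^{-\theta|n|^{4/5}}.$$
For $i\ge0$, the choice $\theta=1+i$ bounds this by $C2^k\big((1+i)2^{-i/10}+(2/e)^i\big)$. For $i<0$, the choice $\theta=2^{-|i|}$ bounds it by $C2^k\big(2^{-|i|/2}+|i|2^{-|i|}\big)$. These bounds sum to at most $C2^k$. The choices of $s$ and of the end values add $O(k+1)$. So $\log|\mathcal G_k|\le C2^k$.

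*Step 4: summation.* We have $|\Phi_j(f)-\Phi_j(g)|\le\frac12\|f-g\|_{BV}$. Set $\eta_j=0$ for $j<0$. For each $i\in\mathbb Z$, telescoping gives
$$\sum_k\eta_{k+i}(f_k)\le1+\tfrac12\sum_k\|f_k-f_{k+1}\|_{BV}\le2 .$$
Hence $\sum_ks_k(f_k)^2\le C+C\sum_i2^{-|i|/5}\sum_k\eta_{k+i}(f_k)\le C$. ∎

The last lemma approximates a function that itself depends, causally, on the chosen approximation.

**Lemma 9.** *There are finite sets $\mathcal C_k$ of càdlàg step functions $[0,1]\to\mathbb Z^d$, with $\log|\mathcal C_k|\le C2^k$, such that the following holds. Let $\epsilon>0$. Let $(F^c)_{c\in\mathcal C_k}$ be continuous $\mathbb R^d$-valued functions vanishing at $0$, such that $F^c=F^{c'}$ on $[0,t]$ whenever $c=c'$ on $[0,t]$. Then there are $c\in\mathcal C_k$ and $t\le1$ such that:*

*(i) $\|F^c-\epsilon c\|_{L^2[0,t]}\le3\sqrt d\,\epsilon$;*

*(ii) $\epsilon\|c\|_{BV}\le\sqrt d\operatorname{var}_{2^k}(F^c;t)$;*

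*(iii) either $t=1$, or $2^k\epsilon\le\sqrt d\operatorname{var}_{2^k}(F^c;t)$.*

*Proof.* Consider half-open dyadic intervals $I=[u,u')\subset[0,1)$ of length at most $2^{-k}$. A *code* is a set $\mathcal T$ of at most $2^k$ such intervals that contains the parent of each member shorter than $2^{-k}$. Each member is labelled by a signed coordinate vector $e_I$. Let $\mathcal C_k$ consist of the associated functions
$$c=\sum_{I\in\mathcal T}e_I\mathbf 1_{[\sup I,\,1]}.$$
To specify a code, inspect the $2^k$ longest intervals and then, breadth first, the children of members. At each inspection record a label or "absent". There are at most $3\cdot2^k$ inspections, so $|\mathcal C_k|\le(2d+1)^{3\cdot2^k}$.

Start with the empty code $c_0=0$, with $z_0=0\in\mathbb Z^d$ and $\tau_0=0$. At step $i$, let $\tau_i$ be the first $u\in[\tau_{i-1},1)$ for which
$$|F^{c_{i-1}}(u)-\epsilon z_{i-1}|_\infty\ge\epsilon .$$
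If there is none, stop with $c=c_{i-1}$ and $t=1$. Otherwise choose a signed coordinate vector $e$ with $\langle F^{c_{i-1}}(\tau_i)-\epsilon z_{i-1},e\rangle\ge\epsilon$, and put $z_i=z_{i-1}+e$. Obtain $c_i$ by adding to the code, with label $e$, the longest unused interval $I_i$ containing $\tau_i$. If $i=2^k$, stop with $c=c_i$ and $t=\tau_i$.

Every jump added at step $i$ or later occurs strictly after $\tau_i$. Hence $F:=F^c$ agrees with $F^{c_{i-1}}$ on $[0,\tau_i]$. It follows that
$$|F(\tau_i)-\epsilon z_i|_1\le|F(\tau_{i-1})-\epsilon z_{i-1}|_1+|F(\tau_i)-F(\tau_{i-1})|_1-\epsilon .$$
If $q$ intervals were added, summation gives $q\epsilon\le\sqrt d\operatorname{var}_{2^k}(F;t)$. This proves (ii) and (iii).

For $u<t$, let $z(u)=z_i$, where $i$ is the last index with $\tau_i\le u$. Then $|F(u)-\epsilon z(u)|\le\sqrt d\,\epsilon$. Also
$$|z(u)-c(u)|\le\#\{i:\tau_i\le u<\sup I_i\}\le\nu(u),$$
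where $\nu(u)$ is the number of members of the final code $\mathcal T$ containing $u$. Write $|I|=2^{-k-j_I}$. The members containing $u$ have $j_I=0,1,\dots,\nu(u)-1$. Therefore
$$\int_0^1\nu^2=\sum_{I\in\mathcal T}(2j_I+1)2^{-k-j_I}\le\tfrac32 .$$
This proves (i). ∎

### Proof of Theorem 5

Replacing $X_t$ by $X_{Tt}/\rho$, we may assume $T=\rho=1$. By monotone convergence we may assume that $\mathcal A$ is finite. Choose $K\ge1$ with $\log|\mathcal A|\le2^K$.

*The good event.* Put $C_2=4C_1+6$, and let $\Sigma_k$ be the set of powers of two in $[2^{-k},C_2]$. Define
$$\mathcal B_k=\{g+2^{-k}sc:\ g\in\mathcal G_k,\ s\in\Sigma_k,\ c\in\mathcal C_k\}\quad(k<K),\qquad \mathcal B_K=\mathcal A .$$
Then $\log|\mathcal B_k|\le C2^k$ for all $k\le K$. Since $\omega(r)\le(1+r/\epsilon)\omega(\epsilon)$ for every $\epsilon>0$,
$$\langle M^{a'}-M^a\rangle_t^{1/2}\le\omega(\epsilon)\big(1+\epsilon^{-1}\|X^{a'}-X^a\|_{L^2[0,t]}\big).$$
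Apply Lemma 6 with $n=2^k$ and $x$ a large multiple of $2^k$, and take a union bound. We obtain a constant $C_3$ and an event $E$, with $\mathbb P(E)\ge\frac12$, on which the following two statements hold.

First, $\sup_t|M^a_t|\le C_3\|\sigma\|_\infty$ for all $a\in\mathcal B_0$.

Second, put $\gamma_k(s)=C_32^{k/2}\omega(2^{-k}s)$. For all $k<K$, $a\in\mathcal B_k$, $a'\in\mathcal B_{k+1}$, $s\in\Sigma_k$ and $t\le1$,
$$\|X^{a'}-X^a\|_{L^2[0,t]}\le4\sqrt d\,2^{-k}s\quad\Longrightarrow\quad\sqrt d\operatorname{var}_{2^k}(M^{a'}-M^a;t)\le\gamma_k(s). \tag{7}$$

By pathwise uniqueness, we may also assume on $E$ that $M^a=M^{a'}$ on $[0,t]$ whenever $a,a'\in\mathcal B_k$, $k<K$, agree on $[0,t]$.

*Choice of $C_0$.* By Lemma 7 there is $C_4$ such that
$$\sum_k\gamma_k(s_k)\le C_4[\omega]_\infty\|s\|_{\ell^2}^{1/2}. \tag{8}$$
Take $C_0=\max(C_3,C_4\sqrt{C_2})$. The hypothesis then gives $C_4\sqrt{C_2}\,[\omega]_\infty\le1$.

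For $k<K$ let $\vartheta_k=\max\{s\ge0:\gamma_k(s)\ge s\}$. This exists because $\omega$ is bounded and continuous. By (8),
$$\|\vartheta\|_{\ell^2}\le\sum_k\vartheta_k\le C_4[\omega]_\infty\|\vartheta\|_{\ell^2}^{1/2},$$
so $\|\vartheta\|_{\ell^2}\le1$.

*The chain.* Fix an outcome in $E$ and $A\in\mathcal A$. The rest of the argument is deterministic. Set $a_K=A$, let $f_K$ be its sample path, and put $u_K=0$. For $k=K-1,\dots,0$ we construct $a_k\in\mathcal B_k$, a function $f_k$, and numbers $u_k,s_k$ such that
$$\|a_k-f_k\|_{L^2}=2^{-k}u_k,\qquad\sum_{j=k}^{K-1}s_j^2\le C_2^2, \tag{9}$$
$$\|f_k-f_{k+1}\|_{BV}\le\gamma_k(s_k),\qquad\sup_t|M^{a_{k+1}}_t-M^{a_k}_t|\le\gamma_k(s_k). \tag{10}$$

Suppose this has been done for all indices above $k$. Choose $g_k\in\mathcal G_k$ nearest to $f_{k+1}$ in $L^2$, and put $u_k=2^k\|f_{k+1}-g_k\|_{L^2}$. Let $s_k$ be the least power of two that is at least
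$$u_k+u_{k+1}+\vartheta_k+2^{-k}.$$
By (8)–(10), we have $\|f_K\|_{BV}+\sum_{j=k+1}^{K-1}\|f_j-f_{j+1}\|_{BV}\le2$. Lemma 8, applied to $(f_{j+1})_{k\le j<K}$, gives $\sum_{j\ge k}u_j^2\le C_1^2$. Hence
$$\Big(\sum_{j=k}^{K-1}s_j^2\Big)^{1/2}\le2(2C_1+1+2)=C_2 .$$
In particular, $s_k\in\Sigma_k$.

Apply Lemma 9 with $\epsilon=2^{-k}s_k$ and $F^c=M^{a_{k+1}}-M^{g_k+\epsilon c}$. It supplies $c$ and $t$. Set
$$a_k=g_k+\epsilon c,\qquad f_k=f_{k+1}+\epsilon c .$$
Then (9) holds, and
$$X^{a_{k+1}}-X^{a_k}=(a_{k+1}-f_{k+1})+(f_{k+1}-g_k)+(F^c-\epsilon c).$$
The $L^2[0,t]$ norm of this function is at most $2^{-k}(u_{k+1}+u_k)+3\sqrt d\,\epsilon\le4\sqrt d\,\epsilon$. By (7), and because $s_k>\vartheta_k$,
$$\sqrt d\operatorname{var}_{2^k}(F^c;t)\le\gamma_k(s_k)<s_k=2^k\epsilon .$$
Lemma 9(iii) now forces $t=1$. The last display and Lemma 9(ii) give (10), which completes the induction.

Finally, summing along the chain and using (8),
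$$\sup_t|M^A_t|\le C_3\|\sigma\|_\infty+\sum_{k<K}\gamma_k(s_k)\le C_0(\|\sigma\|_\infty+[\omega]_\infty)=\Delta .\qquad∎$$

## 3. Existence of the global flow

A trajectory $t\mapsto\phi_{s,t}(x)$ *crosses $D_R$ outward* if it passes from norm at most $R$ to norm at least $2R$. Inward crossings are defined in the same way.

**Proposition 10.** *There is $c=c(d)>0$ such that, with probability at least $\frac12$, no trajectory crosses $D_R$ outward during $[0,T]$, where $T=cR/v(R)$. If $B(R)$ is replaced by $\sup_{D_R}|b_{\rm rad}|$, the same holds for inward crossings.*

*Proof.* Let $U=\{1.1R<|x|<1.9R\}$. Choose a $(10/R)$-Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $U$ and to $0$ off $D_R$. On $\mathbb R^d\times\mathbb R$ define
$$\tilde\sigma(x,z)=\chi(x)\begin{pmatrix}\sigma(x)\\ \hat x^\top\sigma(x)\end{pmatrix}.$$
This coefficient is Lipschitz, vanishes at the origin, and is bounded by $\sqrt2S$. Its modulus satisfies $\tilde\omega(r)\le C(\omega_R(r)+Sr/R)$ for $r\le R$, and $\tilde\omega\le CS$ everywhere. Hence $[\tilde\omega]_\infty\le CN$.

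Take $\rho=4R+VT$. The quantity $\Delta$ of Theorem 5, in dimension $d+1$, satisfies
$$\Delta\le CN\sqrt{T\rho}\le C(\sqrt c+c)R .$$
Fix $c\le1/20$ so small that $\Delta\le R/10$.

For rational $s\in[0,T]$ and rational $x\in U$, put $Y_t=\phi_{s,t}(x)$. Let $\tau$ be the first time $t\ge s$ at which $Y_t\notin U$, or $t=T$, or $\int_s^t|b(Y)|\,du=2R+VT$. Define
$$A_t=\mathbf 1_{\{t\ge s\}}\Big(x+\int_s^{t\wedge\tau}b(Y)\,du,\ 0\Big).$$
Then $\|A\|_{BV}\le\rho$. The solution $X^A$ with coefficient $\tilde\sigma$ is zero before time $s$. On $[s,\tau]$ it equals $(Y,Z)$, where $Z_t=\int_s^t\langle\hat Y,\sigma(Y)\,dW\rangle$.

By Theorem 5, with probability at least $\frac12$ we have $|Z|\le R/10$ on $[s,\tau]$ for all these $(s,x)$ simultaneously. Work on this event. For $t\in[s,\tau]$, Itô's formula gives
$$|Y_t|-|x|=\int_s^tb_{\rm rad}(Y)\,du+Z_t+J_t,\qquad0\le J_t\le\frac{S^2T}{2R}\le cR . \tag{11}$$
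In particular, $-\int_s^tb_{\rm rad}(Y)\,du\le R$. Since $|b|\le V+2B-b_{\rm rad}$ on $D_R$, we get
$$\int_s^\tau|b(Y)|\,du\le VT+2cR+R<VT+2R .$$
So $\tau$ is the exit time from $U$, capped at $T$. Up to this time, (11) gives $|Y_t|-|x|\le R/5$.

An outward crossing contains a piece that stays in $U$ and goes from norm $1.3R$ to norm $1.7R$. By continuity of the local flow, a trajectory with nearby rational initial data would gain more than $R/5$ while staying in $U$. This is impossible.

If $|b_{\rm rad}|\le B$, then (11) also gives $|Y_t|-|x|\ge-R/5$. This excludes inward crossings in the same way. ∎

**Proof of Theorem 2.** Put $T_k=c2^k/v(2^k)$ and $q_k=(1+e^{-T_k})/2$. By (3), $\prod_{k\ge j}q_k=0$ for every $j$.

Fix $j$. For $k>j$, let $\theta_k$ be the first time that some trajectory starting at time $0$ in $\{|x|\le2^j\}$ reaches norm $2^k$. This is a stopping time, since it can be computed from a truncated continuous flow. Between $\theta_k$ and $\theta_{k+1}$ some trajectory crosses $D_{2^k}$ outward. Proposition 10 and the strong Markov property of $W$ give
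$$\mathbb Ee^{-\theta_{k+1}}\le q_k\,\mathbb Ee^{-\theta_k}.$$
Thus $\theta_k\to\infty$ a.s. As $j$ is arbitrary, no trajectory starting at time $0$ explodes. The same holds for all rational starting times. Every trajectory survives until some later rational time, so the equation is strongly complete.

Now assume the two-sided condition. For $k<n$, let
$$\theta^n_k=\inf\Big\{t:\min_{|x|=2^n}|\phi_{0,t}(x)|\le2^k\Big\}.$$
The same argument, with inward crossings, gives $\mathbb Ee^{-\theta^n_k}\le\prod_{j=k}^{n-1}q_j$. Hence, a.s., $\sup_n\theta^n_k=\infty$ for every $k$.

Given $t$ and $y$, choose $k$ with $|y|\le2^k$, and then $n>k$ with $\theta^n_k>t$. The maps $(\phi_{0,u})_{u\le t}$ form a homotopy from the identity, during which the image of $\{|x|=2^n\}$ avoids $y$. By homotopy invariance of the Brouwer degree, $y$ lies in the image of $\phi_{0,t}$.

So every $\phi_{0,t}$ is onto. Since $\phi_{s,t}\circ\phi_{0,s}=\phi_{0,t}$, every $\phi_{s,t}$ is onto. These maps are continuous and injective, so they are homeomorphisms by invariance of domain. ∎

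**Proof of Theorem 1(a).** Concavity gives $\omega(r)\le\omega(1)r$ for $r\ge1$. Therefore $S=O(R)$ and $[\omega_R]_R=O(\sqrt R)$. It follows that $v=O(R)$, also in the two-sided version. Apply Theorem 2. ∎

**Proof of Corollary 3.** In cases (a)–(c), inequality (4) gives $v=O(R\log R\log\log R)$, which implies (3).

Under (5), the Itô drift $b=A_0+\frac12\sum_iDA_i\,A_i$ is locally Lipschitz and is $O(R\log R)$. Let $\bar S$ and $\bar L$ be the suprema of $|\sigma|$ and $|D\sigma|$ on the ball of radius $R$. From $\bar S\le|\sigma(0)|+R\bar L$ we get $\bar S^2\le|\sigma(0)|^2+2R\bar S\bar L$. Thus (4) gives $N^2=O(R\log R)$, and Theorem 2 applies. ∎

## 4. Proof of Theorem 1(b)

Assume $[\omega]_1=\infty$. Replace $\omega$ by $\min(\omega/10,\sqrt r)$, which is again concave. Its integral still diverges. Indeed, either it equals $\omega/10$ near zero, or it equals $\sqrt r$ at arbitrarily small points $r$, and then each corresponding interval $[r,2r]$ contributes a fixed amount.

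We may therefore assume $\omega(r)\le\sqrt r$ and construct a coefficient with modulus at most $10\omega$. Write $\mathbf e(\theta)=(\cos\theta,\sin\theta)$, and let $W$ be planar Brownian motion.

**Lemma 11.** *Let $J\subset(0,1)$ be an open interval. Let $\psi\in C_c^\infty(J)$ take values in $[0,1]$ and equal $1$ on a compact interval $J'$ of length $H>0$. For every $\delta>0$ there are a smooth $f:\mathbb R\to\mathbb R^2$, with $|f|\le\delta$ and modulus at most $4\omega$, and a finite set $\mathcal P\subset C_c^\infty(J)$ of $1$-Lipschitz functions, such that*
$$\mathbb E\max_{p\in\mathcal P}\int_0^1\psi(t)\langle f(p(t)),dW_t\rangle=2 .$$

*Proof. Step 1: spatial scales.* We use Oskolkov's discretisation of a modulus. Let $Q\ge4$ be an absolute constant, fixed below. Concavity and divergence imply $\omega(r)/r\uparrow\infty$ as $r\downarrow0$. Put $\ell_0=1$ and $w_j=\omega(\ell_j)$, where $\ell_{j+1}$ is the largest $r$ satisfying
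$$\omega(r)\le w_j/Q\qquad\text{and}\qquad\omega(r)/r\ge Qw_j/\ell_j .$$
Then $\ell_{j+1}\le\ell_j/Q^2$. Put $n_j=w_j/\sqrt{\ell_j}\le1$.

At $r=\ell_{j+1}$ one of the two inequalities is an equality. So, throughout $[\ell_{j+1},\ell_j]$, either $\omega(r)\le Qw_{j+1}$ or $\omega(r)\le Qw_jr/\ell_j$. This interval therefore contributes at most $C_Q(n_j^{4/3}+n_{j+1}^{4/3})$ to $[\omega]_1^{4/3}$. Consequently $\sum_jn_j^{4/3}=\infty$.

Given $\Lambda\ge1$ and $j_0$, choose $j_1$ such that $\Gamma=\sum_{j_0<j\le j_1}n_j^{4/3}$ lies in $[\Lambda,\Lambda+1]$. For $j_0\le j\le j_1$ put
$$f_j(x)=\sum_{j_0<i\le j}w_i\,\mathbf e(x/\ell_i).$$
For large $j_0$ we have $|f_j|\le\delta$. Splitting the sum at $\ell_i=r$ and summing two geometric series bounds the modulus of $f_j$ by
$$\sum_i\min(2w_i,w_ir/\ell_i)\le4\omega(r).$$
Also $\sum_{i<j}w_i/\ell_i\le w_j/(3\ell_j)$. Hence, for $j>j_0$ and $0\le q\le\ell_j/2$,
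$$\frac{w_jq}{2\ell_j}\le|f_j(x+q)-f_j(x)|\le w_j . \tag{12}$$

*Step 2: paths.* For $j_0<j\le j_1$, put $s_j=n_j^{2/3}/\sqrt{8\Gamma}$. Then $\sum_js_j^2=1/8$. The numbers
$$\ell_j/s_j=\sqrt{8\Gamma}\,(\ell_j^2/w_j)^{2/3}$$
decrease by a factor of at least $Q^2$ at each step. They are at most $H$ when $j_0$ is large, given $\Lambda$. Choose $h_j$ of the form $H2^{-n}$ with $\ell_j/s_j\le h_j<2\ell_j/s_j$. Then $h_{j+1}\le2Q^{-2}h_j$.

Divide $J'$ into intervals $I$ of length $h_j$, and let $q_I(t)=(\ell_j/h_j)\operatorname{dist}(t,I^c)$. Start with $\mathcal P_{j_0}=\{0\}$. Each $p\in\mathcal P_{j-1}$ is affine on each such $I$. Call $I$ *free* if $|p'|\le\frac12$ there. A *child* of $p$ is obtained by adding $q_I$ for any collection of free intervals. Let $\mathcal P_j$ be the set of all children.

All these paths are $1$-Lipschitz and vanish off $J'$. Moreover, $\log|\mathcal P_j|\le2H/h_j$. The derivatives of the tents $q_I$ are orthogonal, so $\int|p'|^2\le H/8$. By Chebyshev's inequality, the free intervals always have total length at least $H/2$.

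*Step 3: the gain at each scale.* Put $Z_j(p)=\int_{J'}\langle f_j(p),dW\rangle$. For $p\in\mathcal P_{j-1}$, let
$$G(p)=\max_{\tilde p\text{ a child of }p}Z_j(\tilde p)-Z_{j-1}(p)=Z_j(p)-Z_{j-1}(p)+\sum_{I\text{ free}}\xi_I^+,$$
where $\xi_I=\int_I\langle f_j(p+q_I)-f_j(p),dW\rangle$. By (12), $\xi_I$ has variance at least $w_j^2h_j/48$. Thus
$$\mathbb EG(p)\ge c_1Hw_j/\sqrt{h_j}$$
for an absolute constant $c_1>0$.

Again by (12), $G(p)$ is a maximum of centred Gaussian variables of variance at most $4w_j^2H$. Concentration gives
$$\mathbb E\max_{p\in\mathcal P_{j-1}}\big(\mathbb EG(p)-G(p)\big)\le2w_j\sqrt{2H\log|\mathcal P_{j-1}|}\le\frac{6Hw_j}{Q\sqrt{h_j}} .$$
Fix $Q\ge\max(4,12/c_1)$. Since $\max_{\mathcal P_j}Z_j\ge\max_{\mathcal P_{j-1}}Z_{j-1}+\min_pG(p)$, we obtain
$$\mathbb E\max_{\mathcal P_{j_1}}Z_{j_1}\ge\frac{c_1H}2\sum_j\frac{w_j}{\sqrt{h_j}}\ge\frac{c_1H}{2\sqrt2}\sum_jn_j\sqrt{s_j}=c_2H\Gamma^{3/4},$$
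where $c_2>0$ is absolute.

Choose $\Lambda$ so that this exceeds $3$, and then choose $j_0$ large. Including the integral over $J\setminus J'$ adds the same centred variable for every path, so the expected maximum is unchanged. Mollify the finitely many paths so slightly that they lie in $C_c^\infty(J)$ and the expected maximum stays above $2$. Finally, multiply $f_{j_1}$ by a constant in $(0,1)$ to make it exactly $2$. ∎

**The equation.** Choose a smooth $\kappa:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $k\ge1$, let $J_k=(1-2^{1-k},1-2^{-k})$. Choose a cutoff $\psi_k$ in $J_k$ and apply Lemma 11 with a parameter $\delta_k$. Denote the resulting function and set of paths by $F_k$ and $\Pi_k$. Put
$$Z^{k,p}_t=\int_0^t\psi_k\langle F_k(p),dW\rangle,\qquad p\in\Pi_k .$$

By concentration, $\max_pZ^{k,p}_1$ falls below $1$, or exceeds $3$, with probability at most $e^{-1/(2\delta_k^2)}$ each. The vector process $(Z^{k,p})_p$ has independent symmetric increments. Lévy's maximal inequality [LT] therefore gives
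$$\mathbb P\Big(\sup_{t,p}|Z^{k,p}_t|>3\Big)\le2\,\mathbb P\Big(\max_p|Z^{k,p}_1|>3\Big)\le4e^{-1/(2\delta_k^2)}.$$
Take $\delta_k$ so small that $\delta_k(1+\|\psi_k'\|_\infty+\|\kappa'\|_\infty)\le\omega(1)$, and that
$$E_k=\Big\{\max_pZ^{k,p}_1\ge1,\ \sup_{t,p}|Z^{k,p}_t|\le3\Big\}$$
has probability at least $1-4^{-k}$.

Choose nondegenerate closed intervals $Y(p_1,\dots,p_k)\subset[0,1]$, indexed by $p_i\in\Pi_i$. Take them disjoint for each fixed $k$ and nested under extension of the sequence. Choose smooth functions $g_k(u,y)$, bounded by one and vanishing for $u\notin J_k$, such that
$$g_k(u,y)=p_k'(u)\qquad\text{for }y\in Y(p_1,\dots,p_k).$$
In the coordinates $(u,y,x,z)$ of $\mathbb R^4$, consider
$$du=dt,\qquad dy=0,\qquad dx=\sum_k\kappa(z-k)g_k(u,y)\,dt,$$
$$dz=\sum_k\kappa(z-k)\psi_k(u)\langle F_k(x),dW\rangle .$$

The sums are locally finite, and at each point at most one term is nonzero. So the coefficients are smooth and bounded. Each term of the diffusion coefficient has modulus at most $4\omega(r)+\omega(1)\min(1,r)\le5\omega(r)$. The whole coefficient therefore has modulus at most $10\omega$.

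The event $\bigcap_kE_k$ has probability at least $2/3$. On it, choose $p_k$ with $Z^{k,p_k}_1\ge1$ for every $k$. Given $n$, start at $(0,y,0,5)$, where $y$ is the midpoint of $Y(p_1,\dots,p_n)$. Up to the end of $J_n$, the solution is
$$x_t=\sum_{k\le n}p_k(t),\qquad z_t=5+\sum_{k\le n}Z^{k,p_k}_t .$$
Indeed, this process has $z_t\ge k+1$ during $J_k$, so the relevant cutoff $\kappa$ equals one. Pathwise uniqueness justifies this identification simultaneously for the countably many midpoints.

At the end of $J_n$ we have $z\ge n+5$. Thus trajectories from a compact set are unbounded during $[0,1]$, which rules out a continuous global flow. For $d>4$, add constant coordinates. ∎

## 5. Proof of Theorem 4

For large $r$, define an amplitude $a(r)$ and a length $\ell(r)$ as follows.

| Case | $a(r)$ | $\ell(r)$ |
|---|---|---|
| (a) | $r$ | $r/\big(\log r\,(\log\log r)^{1+\varepsilon}\big)$ |
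| (b) | $1$ | $1/\big(r(\log r)^{1+\varepsilon}\big)$ |
| (c) | $1$ | $1/\big(r(\log r)^{1+\varepsilon/2}\big)$ |

Extend them to smooth positive functions on $[0,\infty)$, constant near zero, with $|\ell'|\le1/100$, and with $a\equiv1$ in (b) and (c). Put $\tau=\ell^2/a^2$. In each case $\ell(r)=o(r)$ and $\int^\infty\tau/\ell<\infty$. Both $a$ and $\ell$ vary by a factor $1+o(1)$ on $[r-10\ell(r),r+10\ell(r)]$.

### The equations

*Cases (a) and (b).* Choose a maximal set of points $x_j$ such that the balls of radius $\ell_j/4$ about them are disjoint, where $\ell_j=\ell(|x_j|)$. The balls of radius $2\ell_j/3$ then cover $\mathbb R^d$.

Join distinct $i,j$ when $|x_i-x_j|\le20\max(\ell_i,\ell_j)$. By volume comparison, this graph has bounded degree. Give it a proper colouring $j\mapsto c(j)$ with finitely many colours.

Normalising rescaled bump functions gives smooth $\chi_j$, supported in $\{|x-x_j|\le\ell_j\}$, with $\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\le C/\ell_j$. Take an independent $d$-dimensional Brownian motion for each colour, and set
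$$dX=a(|X|)\sum_j\chi_j(X)\,dW^{c(j)}.$$
Then $\sigma\sigma^\top=a^2I$ and $|D\sigma|\le Ca/\ell$, as required. The equation is complete by linear growth.

*Case (c).* Put $\Psi(r)=\int_0^rdu/\ell(u)$. Take $\sigma=I$ and
$$b(x)=\ell(|x|)^{-2}\sin\Psi(|x|)\,(-x_2,x_1),$$
multiplied by a smooth radial cutoff that vanishes near zero and equals one for $|x|\ge1$. This drift has the required growth. The equation is complete because $\langle b(x),x\rangle=0$.

In all three cases, the norm of each solution is a local submartingale.

### A two-point estimate

Put $\delta(x,y)=|x-y|/5$ in (a) and (b), and $\delta(x,y)=|x|-|y|$ in (c). Suppose $|x|=r$ and $\delta(x,y)=\ell(r)$. Let $X,Y$ be the solutions from $x,y$. Let $\theta$ be the first time at which one of the following occurs:

- $t=\tau(r)$;
- one of $|X_t|,|Y_t|$ is at distance $10\ell(r)$ from $r$;
- $|Y_t|\ge|X_t|+\ell(r)$.

We claim that there is $p>0$ such that, for all large $r$ and all such $x,y$,
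$$\mathbb P\big(|Y_\theta|\ge|X_\theta|+\ell(r)\big)\ge p. \tag{13}$$

*Cases (a) and (b).* Write $\ell=\ell(r)$. As long as both points stay within $7\ell$ of $x$ and at least $3\ell$ apart, the colours acting on them are disjoint. Centre at $x$, and rescale space by $\ell$ and time by $\tau(r)$. Until it leaves this region, and up to time one, the pair is a standard $2d$-dimensional Brownian motion plus a martingale whose bracket is uniformly $o(1)$.

Since $d\ge2$, there is a constant-speed arc of length at most $5\pi$, on the sphere of radius $5$, from $(y-x)/\ell$ to $5\hat x$. Consider the event that the first Brownian motion stays within $1/4$ of zero and the second stays within $1/4$ of this arc. By the Cameron–Martin formula, its probability is bounded below uniformly in $x,y$. On this event, outside a set of probability $o(1)$, the pair stays in the region and $|Y|$ exceeds $|X|+\ell$ by time $\tau(r)$. This proves (13).

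*Case (c).* Suppose the probability in (13) tends to zero along a sequence with $r\to\infty$. Pass to a subsequence on which the two initial angles converge and $\Psi(r)\to\alpha$ modulo $2\pi$. Use the polar angle $\Theta$ and the radial variable $U=(|X|-r)/\ell(r)$, and rescale time by $\ell(r)^2$. On $|U|\le10$, the coefficients converge uniformly to those of
$$dU=\langle\mathbf e(\Theta),dW\rangle,\qquad d\Theta=\sin(U+\alpha)\,dt .$$
These limiting coefficients are Lipschitz. By Gronwall's lemma, up to its exit time the pair converges to two solutions $(U,\Theta)$ and $(U',\Theta')$ driven by the same noise, with $U_0=0$ and $U_0'=-1$.

It suffices to give positive probability to the following open event: $U'-U$ exceeds $1$ before time one, with $|U|,|U'|<10$ until then. The Itô and Stratonovich forms of the limit coincide. By the support theorem [SV], its law charges every uniform neighbourhood of a solution obtained by replacing $W$ with a piecewise linear control. We construct such a control.

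If the angles differ, use a very fast control in the direction $\mathbf e(\Theta')-\mathbf e(\Theta)$. In an arbitrarily short time, it decreases $U$ by approximately $2$ and increases $U'$ by approximately $2$.

If the angles agree, choose $q\in[0,1]$ with $\sin(q+\alpha)\ne\sin(q-1+\alpha)$. A very fast control along $\mathbf e(\Theta)$ moves $(U,U')$ close to $(q,q-1)$. Zero control for time $1/2$ then separates the angles, and the previous control applies. So the event has positive probability. This contradiction proves (13).

By optional stopping, $\mathbb E|X_\theta|\ge r$. Hence (13) gives
$$\mathbb E\max(|X_\theta|,|Y_\theta|)\ge r+p\,\ell(r). \tag{14}$$

### Explosion

Suppose the equation is strongly complete. Fix a large $r_0$ and a unit vector $e$, and put $\gamma_t(u)=\phi_{0,t}(ur_0e)$ for $u\in[0,1]$. We define stopping times $t_n$ and $\mathcal F_{t_n}$-measurable parameters $u_n$, starting from $t_0=0$ and $u_0=1$. Write $R_n=|\gamma_{t_n}(u_n)|$. Stop at the first index $\nu$ for which $R_\nu<r_0/2$ or $|\gamma_{t_\nu}(0)|>r_0/4$.

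For $n<\nu$, we have $\delta(\gamma_{t_n}(u_n),\gamma_{t_n}(0))\ge R_n/10>\ell(R_n)$. By continuity there is a least $u'$ with
$$\delta(\gamma_{t_n}(u_n),\gamma_{t_n}(u'))=\ell(R_n).$$
Run this pair for its time $\theta$, and put $t_{n+1}=t_n+\theta$. Let $u_{n+1}\in\{u_n,u'\}$ label the point of larger norm at that time. By the strong Markov property and (14), on $\{n<\nu\}$,
$$t_{n+1}-t_n\le\tau(R_n),\qquad|R_{n+1}-R_n|\le10\ell(R_n),\qquad\mathbb E[R_{n+1}-R_n\mid\mathcal F_{t_n}]\ge p\,\ell(R_n).$$

Let $G(r)$ be either $1/r$ or $\int_r^\infty\tau/\ell$. In both cases $G'$ varies by a factor $1+o(1)$ on $[r-10\ell(r),r+10\ell(r)]$. Thus, for large $r_0$,
$$\mathbb E[G(R_{n+1})-G(R_n)\mid\mathcal F_{t_n}]\le-\tfrac p2\,\ell(R_n)|G'(R_n)|\qquad\text{on }\{n<\nu\}.$$
The first choice makes $1/R_{n\wedge\nu}$ a supermartingale, so $\mathbb P(\nu<\infty,\ R_\nu<r_0/2)\le\frac12$. The second gives
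$$\mathbb E\sum_{n<\nu}\tau(R_n)\le\frac2p\int_{r_0}^\infty\frac{\tau(r)}{\ell(r)}\,dr\longrightarrow0\qquad(r_0\to\infty).$$
Also $\mathbb P(\sup_{t\le1}|\phi_{0,t}(0)|>r_0/4)\to0$.

Consequently, for large $r_0$, with positive probability both $\nu=\infty$ and $\sum_n\tau(R_n)\le1$. On this event $t_n\le1$ for all $n$. Moreover $\tau(R_n)\to0$, which forces $R_n\to\infty$. This contradicts the continuity of $\gamma$ on $[0,1]^2$. ∎
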